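\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm,footskip=1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cmix}{C_{\mathrm{mix}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tT}{\widetilde{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Stability and instability of rapid mixing\\ under local perturbations}
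\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local Markovian dynamics, classical or quantum, mixes rapidly if every region forgets the initial state in a time logarithmic in its size. Does this property survive a small change of all the local rules? We show that in general it does not: there is a rapidly mixing inhomogeneous cellular automaton in three dimensions whose mixing time becomes polynomial under an arbitrarily small perturbation. We also show that it does survive in two situations, with no assumption of monotonicity, reversibility or weak coupling. The first is that of chains subject to on-site noise of any positive strength, with mixing understood in the completely bounded sense. The second is that of dynamics with a pure stationary state, in any dimension. The proof for chains carries over to space-time the mechanism by which Ott derived strong from weak spatial mixing in the plane.
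\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Rapid mixing and perturbations}

Let \(T_t\) be a local Markovian evolution of the observables of a lattice system: a probabilistic cellular automaton, an interacting particle system, a noisy quantum circuit or a Lindblad semigroup. Informally, \(T\) is \emph{rapidly mixing} if observables \(O\) supported on a set \(A\) satisfy
\begin{equation}\label{eq:informal}
\norm{T_tO-\omega(O)1}\leq C|A|e^{-\gamma t}\norm{O},
\end{equation}
where \(\omega\) is the stationary state. A system of \(n\) sites then equilibrates in time \(O(\log n)\). The question studied here is whether this property is \emph{stable}. If every local rule is changed by at most \(\varepsilon\), with \(\varepsilon\) small but independent of \(n\), is the new dynamics rapidly mixing? Continuity does not decide this, as the total change is of order \(\varepsilon n\).

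Positive answers are known when there is additional structure. Dobrushin-type contraction conditions are stable, see~\cite{Liggett} for the classical case and~\cite{MZ,RFA} for the quantum case, and so are the finite size conditions of Maes and Shlosman~\cite{MS}. Both ask for more than~\eqref{eq:informal}. Crawford and De Roeck~\cite{CDR} proved that exponential ergodicity of an \emph{attractive} particle system is stable. Without such structure, the main result is that of Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia~\cite{CLMP}: perturbing a rapidly mixing Lindbladian changes local expectations by \(O(\varepsilon)\), uniformly in time and volume. This gives no bound on the mixing time of the perturbed dynamics. More recently, Yin and Khemani~\cite{YK} showed that the spectral gap of Glauber dynamics persists along paths of commuting Gibbs states with strong decay of correlations. They also point out that the available results on the stability of rapid mixing do not cover small non-monotone perturbations of the Ising model.

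The difficulty is that~\eqref{eq:informal} is void for regions larger than \(e^{\gamma t}\). The initial state could be remembered through correlations on larger scales, and a perturbation acting everywhere could make use of them. A similar difficulty separates weak from strong spatial mixing for Gibbs measures. In two dimensions it was overcome by Martinelli, Olivieri and Schonmann~\cite{MOS}, and again by Ott~\cite{Ott}. Ott builds a decoupling path out of large blocks, much smaller blocks, and short junctions. Mixing takes care of the blocks and finite energy takes care of the junctions. The small blocks keep the junctions so short that their cost is outweighed by the number of places where they can be tried.

The space-time of a chain is two-dimensional, and the starting point of this work is that Ott's three-scale mechanism can be run there. It can moreover be run without couplings or conditional measures, so it applies to quantum dynamics. This gives stability for noisy chains (Theorem~\ref{thm:chain}). The same criterion gives stability in every dimension when the stationary state is pure (Theorem~\ref{thm:pure}). Finally, when finite energy is absent, long one-dimensional strings can indeed store information, and we use them to show that the answer to the general question is negative (Theorem~\ref{thm:counter}). To our knowledge the three results are new.

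\subsection{Notation and constants}

\noindent\textbf{Sets.} The lattice is a torus \(V=(\Z/L\Z)^d\) with the sup-distance \(\rmd\). Write \(B_r(x)\) for the closed ball of radius \(r\), and \(S^{+r}=\bigcup_{x\in S}B_r(x)\). When \(d=1\), intervals of \(V\) are called arcs.

\medskip
\noindent\textbf{Observables.} Each site carries the algebra \(\calA_x\) of \(q\times q\) matrices (quantum case) or of diagonal \(q\times q\) matrices (classical case). Set \(\calA_S=\bigotimes_{x\in S}\calA_x\). An observable is an element of \(\calA_V\otimes\calE\), where the \emph{reference} \(\calE\) is a finite dimensional \(C^*\)-algebra on which the dynamics does not act. It is \emph{supported on} \(S\) if it belongs to \(\calA_S\otimes\calE\), and \emph{trivial on} \(S\) if it is supported on \(V\setminus S\). Norms of maps between algebras are completely bounded norms.

Let \(E_S\) be the normalised partial trace over \(S\), and let \(\osc_S(O)=\norm{O-E_SO}\). Then
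\begin{equation}\label{eq:osc}
\osc_{S\cup S'}(O)\leq\osc_S(O)+\osc_{S'}(O),\qquad
\osc_S(O)\leq2\norm{O-O'}\ \text{ if \(O'\) is trivial on \(S\)}.
\end{equation}

\noindent\textbf{Constants.} The letters \(c,C\) denote positive constants whose values may change. They depend only on \(d\) and on the parameters appearing in the model and in the hypotheses, and never on \(L\) or \(\calE\).

\subsection{Models}

A \emph{dynamics} is one of the following two objects. Translation invariance is not assumed, so open boundary conditions are included.

\medskip
\noindent\textbf{Circuits.} Time is discrete and \(T_t=(T_1)^t\). The map \(T_1\) is a composition of \(m\) layers. Each layer is a tensor product of unital completely positive maps (gates) acting on disjoint boxes of side at most \(R\).

\medskip
\noindent\textbf{Semigroups.} Time is continuous and \(T_t=e^{t\calL}\), with \(\calL=\sum_Z\calL_Z\). The sum is over boxes \(Z\) of side at most \(R\). Each \(\calL_Z\) generates a semigroup of unital completely positive maps on \(\calA_Z\), and \(\norm{\calL_Z}\leq J\).

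\medskip
The gates and the generators \(\calL_Z\) are the \emph{terms} of the dynamics. To \emph{remove} a term is to replace it by the identity gate, respectively by zero. For \(\varepsilon\leq1\), an \emph{\(\varepsilon\)-perturbation} of \(T\) is a dynamics \(\tT\) obtained by replacing each term by a term on the same box at distance at most \(\varepsilon\). Identity gates and zero generators may be perturbed too.

\subsection{Hypotheses}

\subsubsection*{Mixing hypotheses}

\begin{enumerate}[label=(Mix\arabic*),leftmargin=*]
\item\label{Mix1} \emph{Rapid mixing}: for all \(A\subset V\), all times \(t\) and all \(O\in\calA_A\),
\begin{equation}\label{eq:mix}
\osc_V(T_tO)\leq\Cmix|A|e^{-\gamma t}\norm{O}.
\end{equation}
\item\label{Mix2} \emph{Complete rapid mixing}: \eqref{eq:mix} holds for every reference \(\calE\) and all \(O\in\calA_A\otimes\calE\).
\end{enumerate}

Hypothesis~\ref{Mix1} is equivalent to~\eqref{eq:informal}, up to a factor \(2\) in the constant. Allowing a power of \(|A|\) in~\eqref{eq:mix} only changes the constants, since the left side is at most \(2\norm{O}\). In the classical case~\ref{Mix1} and~\ref{Mix2} are equivalent up to a constant factor: both say that the law in \(A\) at time \(t\) depends little, in total variation, on the initial configuration.

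\subsubsection*{Finite energy hypothesis}

Given a state \(\rho_x\) of \(\calA_x\), the \emph{reset} at \(x\) is the map \(\calR_x(O)=\rho_x(O)1\) on \(\calA_x\).

\begin{enumerate}[label=(FE),leftmargin=*]
\item\label{FE} There are resets \(\calR_x\) and \(\theta\in(0,1]\) with the following property. For a circuit, the first layer applied to an observable (the last one in time) is \(\bigotimes_x\big((1-\theta)\id+\theta\calR_x\big)\). For a semigroup, \(\calL_{\{x\}}-\theta(\calR_x-\id)\) is still a generator, for every \(x\).
\end{enumerate}

\begin{example}
Hypothesis~\ref{FE} holds in the presence of depolarising noise of any positive strength. A classical spin system whose single-site rates are uniformly positive can also be written so that~\ref{FE} holds.
\end{example}

\subsection{Main results}

\begin{theorem}[Noisy chains]\label{thm:chain}
Let \(d=1\), and suppose that \(T\) satisfies~\ref{Mix2} and~\ref{FE}. There are \(\varepsilon,\gamma'>0\), depending only on \(R,m,J,\Cmix,\gamma,\theta\), such that every \(\varepsilon\)-perturbation of \(T\) satisfies~\ref{Mix2} with constants \(8\) and \(\gamma'\).
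\end{theorem}

\begin{theorem}[Pure stationary states]\label{thm:pure}
Let \(d\geq1\), and suppose that \(T\) is a quantum dynamics which satisfies~\ref{Mix1} and has a pure stationary state. There are \(\varepsilon,\gamma'>0\), depending only on \(d,R,m,J,\Cmix,\gamma\), such that every \(\varepsilon\)-perturbation of \(T\) satisfies~\ref{Mix2} with constants \(8\) and \(\gamma'\).
\end{theorem}

The perturbations are arbitrary. They need not preserve~\ref{FE} or the purity of the stationary state. In particular, rapid dissipative preparation of a pure state remains rapid in the presence of any sufficiently weak local errors. The next result shows that some assumption beyond mixing is needed.

\begin{theorem}[Instability]\label{thm:counter}
There are \(q,R,m,\Cmix,\gamma\) and, for infinitely many \(L\), a classical circuit on \((\Z/L\Z)^3\) which satisfies~\ref{Mix2} with these parameters and has the following property. For each \(\varepsilon\in(0,1]\) and all but finitely many of these \(L\), there are an \(\varepsilon\)-perturbation and two initial configurations whose laws remain at total variation distance at least \(1/2\) up to time \(L^{1/3}\).
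\end{theorem}

Adding a dephasing layer turns this into a quantum example. The perturbation consists in adding a little noise on some of the sites.

These results have limits. The example of Theorem~\ref{thm:counter} is in discrete time and is not translation invariant. We do not know whether there is a counterexample which is translation invariant, or in continuous time, or which satisfies~\ref{FE} with \(d\geq2\). Nor do we know whether~\ref{Mix1} suffices in the quantum case of Theorem~\ref{thm:chain}.

\subsection{Relaxing the mixing hypothesis}

For chains, stretched exponential decay is enough, and it is needed only up to a fixed scale. We prove the following statement, which contains Theorem~\ref{thm:chain} (take \(\kappa=1/2\)).

\begin{theorem}\label{thm:finite}
Let \(d=1\) and \(\kappa\in(0,1]\). There are \(N_0,\varepsilon,\gamma'>0\), depending only on \(R,m,J,\Cmix,\kappa,\theta\), such that the following holds. Suppose that \(T\) satisfies~\ref{FE}, and that
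\begin{equation}\label{eq:weak}
\osc_V(T_tO)\leq\Cmix|A|e^{-t^{\kappa}}\norm{O}
\end{equation}
for all arcs \(A\) with \(|A|\leq N_0\) (including \(V\) if \(L\leq N_0\)), all \(t\leq N_0\), all \(\calE\) and all \(O\in\calA_A\otimes\calE\). Then every \(\varepsilon\)-perturbation of \(T\), including \(T\) itself, satisfies~\ref{Mix2} with constants \(8\) and \(\gamma'\).
\end{theorem}

\section{Proof of Theorem~\ref{thm:finite}}

\subsection{Mechanism behind the proof}

The aim is to show that, after a suitable time, \emph{every} observable hardly depends on a given site \(x\), however large its support. Say that an observable has a \emph{gap} on an arc if it is trivial there. A window \(K\) lying between two gaps of length \(w\) evolves by itself during a time of order \(w\). If \(|K|\ll e^{cw}\), mixing then turns \(K\) into a gap.

The noise opens a gap of length \(w\) with probability about \(e^{-Cw}\). The two such gaps closest to \(x\) are thus at distance about \(e^{Cw}\), which is too far when \(C>c\). The remedy, taken from~\cite{Ott}, is an intermediate scale \(s\). Two gaps of length \(w\), a power of \(\log s\), at distance \(s\) from each other produce a gap of length \(s\). This costs only the exponential of a power of \(\log s\). One therefore finds gaps of length \(s\) on both sides of \(x\) within a distance \(N\ll e^{cs}\), and mixing erases what lies between them. The lengths \(w,s,N\) play the roles of the junctions, the small blocks and the large blocks of~\cite{Ott}. Only a bounded region is involved, so a small perturbation does not affect the argument.

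\subsection{Locality and a criterion}

In this subsection \(d\) is arbitrary. We use the following form of the Lieb--Robinson bound~\cite{Poulin,NVZ}. A proof is recalled in Appendix~\ref{app:loc}.

\begin{lemma}\label{lem:loc}
There is an integer \(v\geq1\), depending only on \(d,R,m,J\), with the following property. Let \(T,T'\) be two dynamics whose terms coincide except on boxes meeting a set \(X\). If \(O\) is supported on \(S\), then
\[
\norm{T_tO-T'_tO}\leq C\norm{O}\sum_{y\in X}e^{vt-\rmd(y,S)}.
\]
For circuits, one step enlarges supports by at most \(v\).
\end{lemma}

The lemma is used with \(J+1\) in place of \(J\), so that it covers all perturbations. Removing the terms that meet \(x\) and using~\eqref{eq:osc} gives
\begin{equation}\label{eq:cone}
\osc_x(T_tO)\leq Ce^{vt-r}\norm{O}\qquad\text{if \(O\) is trivial on \(B_r(x)\).}
\end{equation}

Given an \(\varepsilon\)-perturbation \(\tT\) of \(T\) and \(\Lambda\subset V\), let \(T^{\Lambda}\) be the dynamics which has the terms of \(T\) on boxes meeting \(\Lambda\), and the terms of \(\tT\) elsewhere. A telescopic sum, or Duhamel's formula, gives
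\begin{equation}\label{eq:hybrid}
\norm{\tT_t-T^{\Lambda}_t}\leq C\varepsilon|\Lambda|t.
\end{equation}

The next criterion is of Dobrushin type. The seminorm in its proof is the usual one~\cite{Liggett,MZ}.

\begin{lemma}\label{lem:criterion}
There are \(t_*,c_*>0\), depending only on \(d,R,m,J\), such that the following holds. Suppose that, for some time \(t\geq t_*\),
\begin{equation}\label{eq:criterion}
\osc_x(T_tO)\leq c_*t^{-d}\norm{O}
\end{equation}
for all \(x\), all \(\calE\) and all \(O\in\calA_V\otimes\calE\). Then \(T\) satisfies~\ref{Mix2} with constants \(8\) and \((\ln2)/t\).
\end{lemma}

\begin{proof}
Let \(\Lip(O)=\sum_x\osc_x(O)\) and \(r=\lceil2vt\rceil\). Fix \(x\), write \(B_j=B_j(x)\), and decompose
\[
O=(O-E_{B_r}O)+\sum_{j\geq r}\big(E_{B_j}O-E_{B_{j+1}}O\big)+E_VO.
\]
The first term has norm at most \(\sum_{y\in B_r}\osc_y(O)\). The term of index \(j\) is trivial on \(B_j\) and has norm at most \(\sum_{y\in B_{j+1}\setminus B_j}\osc_y(O)\). The last term is trivial on \(V\) and is fixed by \(T_t\). Apply~\eqref{eq:criterion} to the first term and~\eqref{eq:cone} to those in the sum, then sum over \(x\):
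\[
\Lip(T_tO)\leq\Big(c_*t^{-d}(2r+1)^d+C\sum_{j\geq r}j^{d-1}e^{vt-j}\Big)\Lip(O)\leq\tfrac12\Lip(O),
\]
provided \(c_*\) is small and \(t_*\) is large. If \(O\) is supported on \(A\), it follows that
\[
\osc_V(T_{nt}O)\leq\Lip(T_{nt}O)\leq2^{-n}\cdot2|A|\norm{O}.
\]
For \(u\in[nt,(n+1)t)\), the map \(T_{u-nt}\) is a contraction which fixes \(1\otimes\calE\). So~\eqref{eq:osc} gives \(\osc_V(T_uO)\leq2\osc_V(T_{nt}O)\leq8|A|2^{-u/t}\norm{O}\).
\end{proof}

\subsection{Windows between two gaps}

From now on \(d=1\), \(T\) satisfies the hypotheses of Theorem~\ref{thm:finite}, \(\tT\) is an \(\varepsilon\)-perturbation of \(T\), and \(\Lambda\neq V\) is an arc.

\begin{claim}\label{claim:window}
Let \(w\geq1\), and let \(K\) be an arc with \(|K|\leq N_0\) and \(K^{+w}\subset\Lambda\). If \(O\) is trivial on \(K^{+w}\setminus K\), then for \(u\leq N_0\),
\[
\osc_K(T^{\Lambda}_uO)\leq C\big(|K|e^{-u^{\kappa}}+e^{vu-w/2}\big)\norm{O}.
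\]
\end{claim}

\begin{proof}
Let \(X\) consist of the two sites at distance \(\lceil w/2\rceil\) from \(K\), and let \(I\) be the component of \(V\setminus X\) containing \(K\). Removing from \(T^{\Lambda}\) the terms that meet \(X\) leaves a product \(T^{\mathrm{in}}\otimes T^{\mathrm{out}}\) of dynamics on \(I\) and on \(V\setminus I\). As \(I\subset\Lambda\), the dynamics \(T^{\mathrm{in}}\) consists of the terms of \(T\) contained in \(I\). The set \(X\) is at distance at least \(w/2\) from the support of \(O\), so Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:cut}
\norm{T^{\Lambda}_uO-T^{\mathrm{out}}_uT^{\mathrm{in}}_uO}\leq Ce^{vu-w/2}\norm{O}.
\end{equation}

Now regard \(O\) as an element of \(\calA_K\otimes\calE'\), with the new reference \(\calE'=\calA_{V\setminus I}\otimes\calE\). Place \(K\) in a new copy of the ring, and let \(T\) act on that copy. By Lemma~\ref{lem:loc} again, the result differs from \(T^{\mathrm{in}}_uO\) by at most \(Ce^{vu-w/2}\norm{O}\). By~\eqref{eq:weak}, it is also within \(\Cmix|K|e^{-u^{\kappa}}\norm{O}\) of \(1\otimes\calE'\). Hence \(T^{\mathrm{in}}_uO\) is within the sum of these two errors of an observable trivial on \(I\). The contraction \(T^{\mathrm{out}}_u\) preserves triviality on \(I\), and the claim follows from~\eqref{eq:cut} and~\eqref{eq:osc}.
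\end{proof}

\subsection{Gaps opened by the noise}

For a circuit, let \(\tau=1\), \(p=\theta\) and \(\beta=0\). For a semigroup, let \(\tau\in(0,1]\), \(p=1-e^{-\theta\tau}\) and \(\beta=\tau\). Mark the sites of \(\Lambda\) independently with probability \(p\), and let \(\xi\) be the set of marked sites.

\begin{claim}\label{claim:noise}
There are unital completely positive maps \(G^{\xi}\), with average \(T^{\Lambda}_{\tau}\), such that for every arc \(H\) with \(H^{+v}\subset\xi\) and every \(O\),
\[
\osc_H(G^{\xi}O)\leq C\beta|H|\norm{O}.
\]
\end{claim}

\begin{proof}
For a circuit, expand the first layer on \(\Lambda\), using \(\calR_y\) at marked sites and the identity at the other sites. After this layer the observable is trivial on \(\xi\). The remaining layers enlarge its support by at most \(v\).

For a semigroup, write the generator of \(T^{\Lambda}\) as \(\calL'+\theta\sum_{y\in\Lambda}(\calR_y-\id)\). By~\ref{FE}, \(\calL'\) is a sum of local generators of bounded norm. The Dyson series expresses \(T^{\Lambda}_{\tau}\) as the average of
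\[
e^{(\tau-t_k)\calL'}\calR_{y_k}\cdots\calR_{y_2}e^{(t_2-t_1)\calL'}\calR_{y_1}e^{t_1\calL'},
\]
where the points \((y_i,t_i)\) form a Poisson process of rate \(\theta\) on \(\Lambda\times[0,\tau]\). Let \(\xi=\{y_1,\dots,y_k\}\), and let \(G^{\xi}\) be the conditional average given \(\xi\). Removing from \(\calL'\) the terms that meet \(H\) changes the product by at most \(C\tau|H|\) in norm. After this removal every factor commutes with \(\calR_y\) for \(y\in H\). If \(H\subset\xi\), each of these resets appears, so the modified product takes its values in the observables trivial on \(H\). Conclude with~\eqref{eq:osc}.
\end{proof}

\subsection{Concluding the proof}

Let \(s\) be a large integer, to be fixed at the end. Set
\[
w=\big\lceil(\log s)^{2/\kappa}\big\rceil,\qquad u_1=\lfloor w/4v\rfloor,\qquad u_2=\lfloor s/4v\rfloor,\qquad t=\tau+u_1+u_2,
\]
where \(\tau=s^{-3}\) in the case of a semigroup. For both kinds of dynamics, \(p\geq\theta s^{-3}/2\) and \(\beta\leq s^{-3}\). Moreover \(cs\leq t\leq s\). Let
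\[
\pi=p^{2(w+2v)},\qquad n=\lceil s/\pi\rceil,\qquad N=2sn,\qquad N_0=2N+1.
\]
The essential point is that
\begin{equation}\label{eq:N}
\log N\leq Cw\log s=o(s^{\kappa}).
\end{equation}
We show that, for all \(x\) and all \(O\) with \(\norm{O}\leq1\),
\begin{equation}\label{eq:goal}
\osc_x(\tT_tO)\leq Cs^{-2}+C\varepsilon Ns.
\end{equation}

If \(L\leq N_0\), this follows from~\eqref{eq:weak} with \(A=V\), from~\eqref{eq:N}, and from~\eqref{eq:hybrid} with \(\Lambda=V\). So suppose that \(L>N_0\), and take \(\Lambda=B_N(x)\). By~\eqref{eq:hybrid}, it is enough to show that \(\osc_x(T^{\Lambda}_tO)\leq Cs^{-2}\).

\medskip
\noindent\textbf{Many attempts.} On each side of \(x\), divide \(\Lambda\) into \(n\) consecutive slots of length \(2s\). In the middle of each slot fix an arc \(K\) of length \(s\). Its \emph{flanks} are the two arcs forming \(K^{+w}\setminus K\). Call the slot \emph{good} if \(H^{+v}\subset\xi\) for both flanks \(H\). For \(s\) large these sets lie inside the slot, so the slots are good independently, each with probability \(\pi\). With probability at least \(1-2(1-\pi)^n\geq1-2e^{-s}\), there is a good slot on each side of \(x\). Fix such a \(\xi\), and let \(K_-\) and \(K_+\) be the middle arcs of two good slots, one on each side.

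\medskip
\noindent\textbf{First scale.} Let \(F\) be the union of the four flanks of \(K_-\) and \(K_+\), and let \(O_1=E_FG^{\xi}O\). By Claim~\ref{claim:noise} and~\eqref{eq:osc},
\[
\norm{G^{\xi}O-O_1}\leq Cws^{-3}\leq Cs^{-2}.
\]

\noindent\textbf{Second scale.} Let \(O_2=E_{K_-\cup K_+}T^{\Lambda}_{u_1}O_1\). Apply Claim~\ref{claim:window} to \(K_-\) and to \(K_+\). Since \(u_1^{\kappa}\geq c(\log s)^2\),
\[
\norm{T^{\Lambda}_{u_1}O_1-O_2}\leq C\big(se^{-u_1^{\kappa}}+e^{-w/4}\big)\leq Cs^{-2}.
\]

\noindent\textbf{Third scale.} Let \(K\ni x\) be the arc lying strictly between \(K_-\) and \(K_+\). Then \(|K|\leq N_0\), and \(O_2\) is trivial on \(K^{+s}\setminus K=K_-\cup K_+\). Claim~\ref{claim:window}, with \(s\) in place of \(w\), and~\eqref{eq:N} give
\[
\osc_K(T^{\Lambda}_{u_2}O_2)\leq C\big(Ne^{-u_2^{\kappa}}+e^{-s/4}\big)\leq Cs^{-2}.
\]

All the maps used are contractions, so the three estimates and~\eqref{eq:osc} yield
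\[
\osc_x\big(T^{\Lambda}_{u_2}T^{\Lambda}_{u_1}G^{\xi}O\big)\leq Cs^{-2}.
\]
Averaging over \(\xi\), with a contribution of at most \(4e^{-s}\) from the remaining configurations, proves~\eqref{eq:goal}.

Finally, fix \(s\) so large that \(t\geq t_*\) and that the first term in~\eqref{eq:goal} is at most \(c_*/2s\). Then fix \(\varepsilon\) so small that the second term is also at most \(c_*/2s\). As \(t\leq s\), Lemma~\ref{lem:criterion} applies to \(\tT\). \qed

\section{Proof of Theorem~\ref{thm:pure}}

When the stationary state is pure, a state which is close to it on a ball can be reconstructed from its restriction to the complement of a smaller ball. So every observable can be replaced by one having a gap, and no noise is needed. The passage from decoupling to recovery is standard~\cite{SW}. For the use of local recovery maps in the study of mixed state phases, see~\cite{SH}.

Let \(\psi\) be the stationary state, fix \(x\), and write \(B_r=B_r(x)\). Subscripts on states denote marginals, and channels act on states. We may assume that \(\calE\) is a full matrix algebra. Set
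\[
D(r)=\big\|\psi_{B_r\cup B_{2r}^c}-\psi_{B_r}\otimes\psi_{B_{2r}^c}\big\|_1 .
\]
Decay of correlations for rapidly mixing dynamics is known~\cite{KE,BCLMP}. Here we need a bound in trace norm which does not depend on the size of \(B_{2r}^c\).

\begin{claim}\label{claim:decouple}
There are constants \(c,r_0\) such that \(D(r)\leq e^{-cr}\) for all \(r\geq r_0\).
\end{claim}

\begin{proof}
Let \(r\geq2\), \(A_1=B_r\), \(A_2=B_{2r^2}\setminus B_{2r}\) and \(F=B_{2r^2}^c\). Run the dynamics for a time \(u=\lfloor r/4v\rfloor\) from a product state. By~\ref{Mix1}, the marginal on \(A_1\cup A_2\) is within \(Cr^{2d}e^{-\gamma u}\) of that of \(\psi\). Now remove the terms meeting the sphere of radius \(\lceil3r/2\rceil\) around \(x\). By Lemma~\ref{lem:loc}, this changes the marginal by at most \(Cr^de^{-r/4}\), and it makes \(A_1\) and \(A_2\) independent. So \(\psi_{A_1A_2}\) is close to a product state, and hence, for some \(c_1>0\),
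\begin{equation}\label{eq:cluster}
\norm{\psi_{A_1A_2}-\psi_{A_1}\otimes\psi_{A_2}}_1\leq Cr^{2d}e^{-c_1r}.
\end{equation}

Apply Lemma~\ref{lem:uhlmann}(b) with \(X=F\), \(Y=B_{2r^2}\setminus B_{r^2}\) and \(Z=B_{r^2}\). It gives a channel \(\Gamma\) from \(Y\) to \(Y\cup F\) with \(\norm{\Gamma(\psi_{F^c})-\psi}_1\leq4\sqrt{D(r^2)}\). Since \(Y\subset A_2\), we may apply \(\Gamma\) to both states in~\eqref{eq:cluster}. This gives
\[
D(r)\leq Cr^{2d}e^{-c_1r}+8\sqrt{D(r^2)}.
\]
If \(r\geq r_0\) with \(r_0\) large, the bound \(D(r^2)\leq e^{-c_1r^2/2}\) therefore implies \(D(r)\leq e^{-c_1r/2}\). As \(D(r)=0\) for \(2r\geq L\), the claim follows by downward induction.
\end{proof}

Let \(t\) be a large integer, \(r=\lceil2vt\rceil\) and \(W=B_{2r}\). Let \(\sigma\) be any state of \(\calA_V\otimes\calE\), and let \(\rho=\sigma\circ\tT_t\). Compare \(\tT\) with \(T^{B_{3r}}\) by~\eqref{eq:hybrid}, compare \(T^{B_{3r}}\) with \(T\) by Lemma~\ref{lem:loc}, and use~\ref{Mix1}. This gives
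\[
\norm{\rho_W-\psi_W}_1\leq\eta:=Ct^de^{-ct}+C\varepsilon t^{d+1}.
\]

By Lemma~\ref{lem:uhlmann}(b), with \(X=B_r\), \(Y=W\setminus B_r\) and \(Z=W^c\), there is a channel \(\Phi\) on \(W\) which begins by discarding \(B_r\) and satisfies \(\norm{\Phi(\psi)-\psi}_1\leq4\sqrt{D(r)}\). It does not depend on \(\sigma\). By Lemma~\ref{lem:uhlmann}(a), \(\rho\) is within \(2\sqrt{\eta}\) of \(\calN(\psi)\), for some channel \(\calN\) from \(W^c\) to \(W^c\) and the reference. The channels \(\Phi\) and \(\calN\) act on different systems, so
\[
\norm{\Phi(\rho)-\rho}_1\leq\eta':=4\sqrt{\eta}+4\sqrt{D(r)}.
\]

In other words, \(|\sigma(\tT_t(O-\Phi^*O))|\leq\eta'\norm{O}\) for all \(\sigma\) and \(O\). Hence \(\norm{\tT_t(O-\Phi^*O)}\leq2\eta'\norm{O}\). The observable \(\Phi^*O\) is trivial on \(B_r\), so~\eqref{eq:cone} and Claim~\ref{claim:decouple} give
\[
\osc_x(\tT_tO)\leq\big(4\eta'+Ce^{-vt}\big)\norm{O}\leq C\Big(e^{-ct}+\sqrt{\varepsilon t^{d+1}}\Big)\norm{O}.
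\]
Take \(t\) large, then \(\varepsilon\) small, and apply Lemma~\ref{lem:criterion} to \(\tT\). \qed

\section{Proof of Theorem~\ref{thm:counter}}

\subsection{Mechanism behind the construction}

The system stores an element \(\Pi\) of a finite group as the product of a long string of registers. The string is re-randomised at each step, so \(\Pi\) cannot be seen in any small window. At each step \(\Pi\) is multiplied by a random element if \(k\) control bits are all equal to \(1\), and is left unchanged otherwise. Each control bit is the parity of a line of \(2^k\) bits.

Without perturbation all the controls equal \(1\), and \(\Pi\) is quickly forgotten. Weak noise on the lines makes each control nearly uniform. The controls are then rarely all equal to \(1\), and \(\Pi\) is kept for a time exponential in \(k\).

There is no time to compute the parities, so their product must be inserted into the string without being evaluated. Two ideas from complexity theory and cryptography allow this. One is the evaluation of formulas by products in a finite group, due to Barrington~\cite{Barrington}, in the form given by Ben-Or and Cleve~\cite{BC}. The other is Kilian's randomisation of such products~\cite{Kilian}. A conveyor then absorbs the inserted factors, so that the string keeps a fixed length.

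\subsection{Two ingredients}

\noindent\textbf{Scrambling.} Let \(h_1,\dots,h_M\) be registers with values in a finite group. To \emph{scramble} them is to replace \(h_j\) by \(r_{j-1}^{-1}h_jr_j\), where \(r_0=r_M=1\) and \(r_1,\dots,r_{M-1}\) are independent and uniform. The result is uniform among the sequences having the same product \(h_1\cdots h_M\). In particular, any \(M-1\) of the registers are independent and uniform. Scrambling is the composition of the commuting two-register gates \((h_j,h_{j+1})\mapsto(h_jr_j,r_j^{-1}h_{j+1})\).

\medskip
\noindent\textbf{A word for the product.} Let \(G=\mathrm{GL}_3(\F_2)\). For \(a\neq b\) and \(u\in\F_2\), let \(M_{ab}(u)\) be the identity matrix with the additional entry \(u\) in position \((a,b)\). For distinct \(a,b,c\),
\[
M_{ab}(u+u')=M_{ab}(u)M_{ab}(u'),\qquad M_{ab}(uu')=M_{ac}(u)M_{cb}(u')M_{ac}(u)M_{cb}(u').
\]
Let \(k\geq4\) be a power of \(2\). Iterating the second identity gives a word
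\begin{equation}\label{eq:word}
M_{12}(u_0u_1\cdots u_{k-1})=\prod_{\ell=1}^{k^2}M_{a_\ell b_\ell}(u_{j_\ell}),
\end{equation}
in which each variable appears exactly \(k\) times. We can thus choose a bijection \(\ell\mapsto y_\ell\) from \(\{1,\dots,k^2\}\) to \(\{0,\dots,k^2-1\}\) with \(\lfloor y_\ell/k\rfloor=j_\ell\).

\subsection{The registers}

Let \(N=2^k\).

\medskip
\noindent\textbf{Lines.} For \(0\leq y<k^2\) and \(-k\leq z\leq-1\), the \emph{line} \((y,z)\) consists of \(N\) bits, placed at the sites \((i,y,z)\) with \(1\leq i\leq N\). Its \emph{value} is the sum of these bits in \(\F_2\). Lines with \(z=-k\) are \emph{bottom} lines, and those with \(z=-1\) are \emph{top} lines.

For \(z>-k\), the \emph{parent} of \((y,z)\) is \((y,z-1)\) if \(k\) divides \(y\), and is \((y-1,z-1)\) otherwise. So the top line \((y,-1)\) descends from the bottom line \((k\lfloor y/k\rfloor,-k)\), in \(k-1\) generations.

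\medskip
\noindent\textbf{The string.} Define a nearest-neighbour walk \(p_1,\dots,p_n\) in \(\Z^2\), starting at \((0,y_1)\). For \(\ell=1,\dots,k^2\), it goes straight from \((0,y_\ell)\) to \((N,y_\ell)\) and back. If \(\ell<k^2\), it then goes by straight segments to \((-\ell,y_\ell)\), to \((-\ell,y_{\ell+1})\) and to \((0,y_{\ell+1})\). The outward passage through \((1,y_\ell),\dots,(N,y_\ell)\) is the \emph{\(\ell\)-th stretch}. The walk visits each site at most four times, and \(n\leq5k^2N\).

For \(0\leq z\leq n-1\) and \(1\leq a\leq n-z\), place two \(G\)-valued registers \(g(a,z)\) and \(g'(a,z)\) at the site \((p_a,z)\). Set
\[
\Gamma_z=g(1,z)\cdots g(n-z,z)\,g'(n-z,z)\cdots g'(1,z),\qquad\Pi=\Gamma_{n-1}\Gamma_{n-2}\cdots\Gamma_0.
\]
The \emph{string} is the sequence of all these registers, in the order in which they appear in \(\Pi\). Consecutive registers are at distance at most \(1\).

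The whole construction fits in the torus of side \(L=7k^2N\), with a bounded number of registers per site.

\subsection{The dynamics}

One time step has two stages. In the first stage, the following updates are made simultaneously, using the old values.
\begin{enumerate}[label=(\roman*)]
\item Each bottom line is set to \((1,0,\dots,0)\). Every other line copies its parent, bit by bit.
\item For \(0\leq z\leq n-2\) and \(a\leq n-z-1\), the registers \(g(a,z+1)\) and \(g'(a,z+1)\) copy \(g(a,z)\) and \(g'(a,z)\), with two modifications. The new value of \(g(n-z-1,z+1)\) is multiplied on the right by \(g(n-z,z)g'(n-z,z)\). The new value of \(g(1,n-1)\) is also multiplied on the left by \(g(1,n-1)g'(1,n-1)\).
\item If step \(a\) of the walk is the \(i\)-th step of the \(\ell\)-th stretch, then \(g(a,0)\) is set to \(M_{a_\ell b_\ell}(b)\), where \(b\) is the bit at \((i,y_\ell,-1)\). All the other registers with \(z=0\) are set to the identity, except that \(g(1,0)=\zeta\) and \(g'(1,0)=\zeta^{-1}\), with \(\zeta\) a fresh uniform element of \(G\).
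\end{enumerate}
In the second stage, each line and the string are scrambled independently.

All these operations have range \(1\). They can be performed by a circuit with a bounded number of layers, using a scratch copy of each register for the simultaneous updates. Scratch registers, and the unused registers added to make all sites alike, are overwritten before use and are set to fixed values at the end of each step. The bottom bits are written by single-site gates. So the parameters \(q,R,m\) do not depend on \(k\).

Scrambling preserves the values of the lines and the product \(\Pi\). Rule~(ii) replaces \(\Gamma_{n-1}\) by \(\Gamma_{n-1}\Gamma_{n-2}\), and \(\Gamma_z\) by \(\Gamma_{z-1}\) for \(1\leq z\leq n-2\). Therefore \(\Pi\) is multiplied on the right by the new \(\Gamma_0\). Suppose that at time \(t\), for each \(j\), all the top lines \((y,-1)\) with \(\lfloor y/k\rfloor=j\) have a common value \(u_j\). Rule~(iii) and~\eqref{eq:word} then give
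\begin{equation}\label{eq:Pi}
\Pi_{t+1}=\Pi_t\,\zeta\,M_{12}(u_0\cdots u_{k-1})\,\zeta^{-1}.
\end{equation}

\subsection{Concluding the proof}

\begin{claim}\label{claim:fast}
The dynamics satisfies~\ref{Mix2} with constants independent of \(k\).
\end{claim}

\begin{proof}
At every time \(t\geq1\), the configuration of the lines and of the string is uniform given the values of the lines and \(\Pi_t\). A set \(A\) with \(|A|<N\) misses a register of each line and a register of the string. So the law in \(A\) at time \(t\geq1\) does not depend on the initial configuration.

Now let \(|A|\geq N\). From time \(k\) on, all lines have value \(1\). By~\eqref{eq:Pi}, \(\Pi_t\) then performs the random walk on \(G\) whose steps are uniform transvections. Transvections generate \(G\). The identity is a product of two of them, and also of three, because \(M_{12}(1)M_{13}(1)\) is a transvection. So this walk is irreducible and aperiodic, and it converges to the uniform law at a universal exponential rate \(\gamma\), which we may take at most \(\ln2\). The law of the entire configuration at time \(t\) is thus within
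\[
Ce^{-\gamma(t-k)}\leq C2^ke^{-\gamma t}\leq C|A|e^{-\gamma t}
\]
of a fixed law, in total variation. For \(t<k\) this bound holds trivially.
\end{proof}

Define the perturbation by letting each gate which writes a bottom bit write the wrong value with probability \(\varepsilon/2\). This is an \(\varepsilon\)-perturbation. The values of the bottom lines at times \(t\geq1\) are now independent. Each equals \(1\) with probability \(\frac12(1+(1-\varepsilon)^N)\), which is at most \(3/4\) when \(N\geq1/\varepsilon\).

Start from a configuration in which every line has value \(0\). At times \(t<k\), all top lines have value \(0\). At times \(t\geq k\), the top line \((y,-1)\) has the value that the bottom line \((k\lfloor y/k\rfloor,-k)\) had at time \(t-k+1\). So~\eqref{eq:Pi} applies at all times, and \(u_0\cdots u_{k-1}=1\) with probability at most \((3/4)^k\). Hence
\[
P(\Pi_t\neq\Pi_0)\leq t\,(3/4)^k.
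\]
Two such initial configurations with different values of \(\Pi_0\) remain at total variation distance at least \(1/2\) for all \(t\leq\frac14(4/3)^k\). Since \(4/3>2^{1/3}\) and \(L=7k^22^k\), this time exceeds \(L^{1/3}\) for \(k\) large. \qed

\section{Application: periodic chains}

Consider a dynamics on \(\Z\) whose terms are periodic. The same terms define a dynamics on each large ring whose length is a multiple of the period. By Lemma~\ref{lem:loc}, these converge on local observables to the dynamics on \(\Z\). In the next statement, \(\osc_{\Z}\) is defined using the normalised trace over the whole chain.

\begin{theorem}\label{thm:line}
Suppose that a periodic dynamics on \(\Z\) satisfies~\ref{FE}, and satisfies~\eqref{eq:weak} on \(\Z\) for all finite intervals, all times and all references. There is \(\varepsilon>0\) such that every \(\varepsilon\)-perturbation with the same period satisfies~\ref{Mix2} on \(\Z\) and on all large rings, with uniform constants.
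\end{theorem}

\begin{proof}
Take \(N_0\) and \(\varepsilon\) from Theorem~\ref{thm:finite}, applied with the constant \(\Cmix+1\). For intervals of length at most \(N_0\) and times at most \(N_0\), Lemma~\ref{lem:loc} shows that the dynamics on the ring and on \(\Z\) differ by an amount which tends to \(0\) as \(L\to\infty\), uniformly in the reference. So all large rings satisfy the hypotheses of Theorem~\ref{thm:finite}. This proves the statement for rings, and letting \(L\to\infty\) proves it for \(\Z\).
\end{proof}

In particular, for translation invariant finite range spin systems on \(\Z\) with positive rates, exponential ergodicity in the sense of~\eqref{eq:informal} is an open condition on the rates. In dimension one and for positive rates, this removes the attractivity assumption of~\cite{CDR}. Taking the trivial perturbation also shows that stretched exponential ergodicity of such a system implies exponential ergodicity.

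\begin{remark}
Hypothesis~\ref{FE} cannot be dropped from Theorem~\ref{thm:line}. Let each step add \(r_{x-1}+r_x\) to the bit at \(x\), where the \(r_x\) are fresh uniform bits. On \(\Z\), every finite window is uniform after one step. On a ring, the total parity is conserved.
\end{remark}

\appendix

\section{Locality}\label{app:loc}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
For circuits take \(v=mR\). The two evolutions of \(O\) coincide if \(\rmd(X,S)>vt\). Otherwise the sum in the statement is at least \(1\), and the bound is trivial.

For semigroups, let \(f_Z(t)=\osc_Z(T_tO)\) for each box \(Z\) of side at most \(R\). A generator on \(Z\) vanishes on observables trivial on \(Z\), so \(\norm{\calL_ZT_tO}\leq Jf_Z(t)\). Let \(T^{(Z)}\) be obtained from \(T\) by removing the terms that meet \(Z\). It is a contraction and commutes with \(E_Z\). Duhamel's formula between \(T\) and \(T^{(Z)}\) gives
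\[
f_Z(t)\leq f_Z(0)+2J\sum_{Z'\cap Z\neq\varnothing}\int_0^tf_{Z'}(u)\,du.
\]
Here \(f_Z(0)\leq2\norm{O}\), and \(f_Z(0)=0\) if \(Z\) does not meet \(S\). So \(g(t)=\max_Ze^{\rmd(Z,S)}f_Z(t)\) satisfies
\[
g(t)\leq2\norm{O}+v\int_0^tg(u)\,du
\]
for an integer \(v=v(d,R,J)\). Gr\"onwall's lemma gives \(f_Z(t)\leq2e^{vt-\rmd(Z,S)}\norm{O}\). Finally,
\[
\norm{T_tO-T'_tO}\leq\int_0^t\norm{(\calL-\calL')T_uO}\,du\leq2J\sum_{Z\cap X\neq\varnothing}\int_0^tf_Z(u)\,du,
\]
which gives the stated bound.
\end{proof}

\section{Two consequences of Uhlmann's theorem}

We use Uhlmann's theorem together with the Fuchs--van de Graaf inequalities, in the following form (see~\cite[Chapter 3]{Watrous}). Suppose that two pure states have marginals on a common subsystem at distance at most \(\eta\) in trace norm. After enlarging the purifying system of the second state if necessary, there is an isometry between the purifying systems which maps the first state to within \(2\sqrt{\eta}\) of the second.

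\begin{lemma}\label{lem:uhlmann}
All systems below are finite dimensional.
\begin{enumerate}[label=(\alph*)]
\item Let \(\psi\) be a pure state on \(WW'\), and let \(\rho\) be a state on \(WF\) with \(\norm{\rho_W-\psi_W}_1\leq\eta\). There is a channel \(\calN\) from \(W'\) to \(F\) with \(\norm{\calN(\psi)-\rho}_1\leq2\sqrt{\eta}\).
\item Let \(\psi\) be a pure state on \(XYZ\) with \(\norm{\psi_{XZ}-\psi_X\otimes\psi_Z}_1\leq\eta\). There is a channel \(\Gamma\) from \(Y\) to \(XY\) with \(\norm{\Gamma(\psi_{YZ})-\psi}_1\leq4\sqrt{\eta}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), purify \(\rho\), apply the isometry, and discard the purifying system.

For (b), let \(\phi_{XX'}\) and \(\phi'_{ZZ'}\) purify \(\psi_X\) and \(\psi_Z\). There is an isometry \(U\) from \(Y\) to \(X'Z'\) which maps \(\psi\) to within \(2\sqrt{\eta}\) of \(\phi\otimes\phi'\). Let \(\Gamma\) apply \(U\), discard \(X'\), prepare \(\phi\) on \(XX'\), and then apply a channel from \(X'Z'\) to \(Y\) which is a left inverse of \(U\). Before the last operation, the state is within \(2\sqrt{\eta}\) of \(\phi\otimes\phi'\). The last operation maps \(\phi\otimes\phi'\) to within \(2\sqrt{\eta}\) of \(\psi\).
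\end{proof}

\begin{thebibliography}{99}

\bibitem{Barrington}
D.~A. Barrington.
\newblock Bounded-width polynomial-size branching programs recognize exactly those languages in \(NC^1\).
\newblock {\em J. Comput. System Sci.}, 38:150--164, 1989.

\bibitem{BC}
M.~Ben-Or and R.~Cleve.
\newblock Computing algebraic formulas using a constant number of registers.
\newblock {\em SIAM J. Comput.}, 21:54--58, 1992.

\bibitem{BCLMP}
F.~G. S.~L. Brand\~ao, T.~S. Cubitt, A.~Lucia, S.~Michalakis, and D.~P\'erez-Garc\'ia.
\newblock Area law for fixed points of rapidly mixing dissipative quantum systems.
\newblock {\em J. Math. Phys.}, 56:102202, 2015.

\bibitem{CDR}
N.~Crawford and W.~De~Roeck.
\newblock Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations.
\newblock {\em Ann. Henri Poincar\'e}, 19:2651--2671, 2018.

\bibitem{CLMP}
T.~S. Cubitt, A.~Lucia, S.~Michalakis, and D.~P\'erez-Garc\'ia.
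\newblock Stability of local quantum dissipative systems.
\newblock {\em Comm. Math. Phys.}, 337:1275--1315, 2015.

\bibitem{KE}
M.~J. Kastoryano and J.~Eisert.
\newblock Rapid mixing implies exponential decay of correlations.
\newblock {\em J. Math. Phys.}, 54:102201, 2013.

\bibitem{Kilian}
J.~Kilian.
\newblock Founding cryptography on oblivious transfer.
\newblock In {\em Proceedings of the 20th ACM Symposium on Theory of Computing}, pages 20--31, 1988.

\bibitem{Liggett}
T.~M. Liggett.
\newblock {\em Interacting Particle Systems}.
\newblock Springer, 1985.

\bibitem{MS}
C.~Maes and S.~B. Shlosman.
\newblock Ergodicity of probabilistic cellular automata: a constructive criterion.
\newblock {\em Comm. Math. Phys.}, 135:233--251, 1991.

\bibitem{MZ}
A.~W. Majewski and B.~Zegarli\'nski.
\newblock Quantum stochastic dynamics I: spin systems on a lattice.
\newblock {\em Math. Phys. Electron. J.}, 1, 1995.

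\bibitem{MOS}
F.~Martinelli, E.~Olivieri, and R.~H. Schonmann.
\newblock For 2-D lattice spin systems weak mixing implies strong mixing.
\newblock {\em Comm. Math. Phys.}, 165:33--47, 1994.

\bibitem{NVZ}
B.~Nachtergaele, A.~Vershynina, and V.~A. Zagrebnov.
\newblock Lieb--Robinson bounds and existence of the thermodynamic limit for a class of irreversible quantum dynamics.
\newblock {\em Contemp. Math.}, 552:161--175, 2011.

\bibitem{Ott}
S.~Ott.
\newblock A new perspective on the equivalence between weak and strong spatial mixing in two dimensions.
\newblock arXiv:2502.04117, 2025.

\bibitem{Poulin}
D.~Poulin.
\newblock Lieb--Robinson bound and locality for general Markovian quantum dynamics.
\newblock {\em Phys. Rev. Lett.}, 104:190401, 2010.

\bibitem{RFA}
C.~Rouz\'e, D.~Stilck Fran\c{c}a, and \'A.~M. Alhambra.
\newblock Optimal quantum algorithm for Gibbs state preparation.
\newblock arXiv:2411.04885, 2024.

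\bibitem{SH}
S.~Sang and T.~H. Hsieh.
\newblock Stability of mixed-state quantum phases via finite Markov length.
\newblock {\em Phys. Rev. Lett.}, 134:070403, 2025.

\bibitem{SW}
B.~Schumacher and M.~D. Westmoreland.
\newblock Approximate quantum error correction.
\newblock {\em Quantum Inf. Process.}, 1:5--12, 2002.

\bibitem{Watrous}
J.~Watrous.
\newblock {\em The Theory of Quantum Information}.
\newblock Cambridge University Press, 2018.

\bibitem{YK}
C.~Yin and V.~Khemani.
\newblock Fast mixing and thermal phases from strong decay of correlations.
\newblock arXiv:2611.17433, 2026.

\end{thebibliography}

\end{document}
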